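\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\bj}{{\mathbf j}}
\numberwithin{equation}{section}

\begin{document}
\title[The quantum $A_1$ $T$-system from a linear recursion]
{The solution of the quantum $A_1$ $T$-system from a linear recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Di Francesco and Kedem for the
quantum $A_1$ $T$-system with arbitrary boundary. All the north-east
diagonals of a solution obey one linear recursion of order two, and the
network matrices are changes of basis among its solutions. The formula
follows by comparing solutions at two consecutive points. No mutation of
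the boundary and no matrix exchange relation is needed.
\end{abstract}

\maketitle

\section{Introduction}

The $T$-systems originate as functional relations between transfer
matrices of integrable lattice models \cite{KNS}. They are also sequences
of mutations in cluster algebras of infinite rank \cite{DFK08}, which
leads one to look for manifestly positive expressions of their solutions
in terms of initial data. In type $A_1$ the data lie on a zig-zag path,
called the boundary. The solution is then an entry of a product of
$2\times2$ matrices along that path, as shown by Assem, Reutenauer and
Smith \cite{ARS} in the language of friezes; see also \cite{DF10}.

Di Francesco and Kedem \cite{DFK11} quantized this system within the
quantum cluster algebras of \cite{BZ}. Their main result
\cite[Theorem 4.4]{DFK11} extends the matrix formula to the quantum case.
Its proof has three parts: the commutation relations in every admissible
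cluster, an exchange relation $VU=U'V'$ between the matrices, and an
induction under mutation with five cases.

The simplest proof we know of is due to Di Francesco, in
\cite[\S2.2]{DF13} for commuting variables and in \cite[\S4]{DF14} for a
non-commutative system which contains the quantum one. He evaluates the
product on the highest path with the given endpoints, and then lowers this
path to the boundary one square at a time by the exchange relation. The
five cases disappear, but the exchange relation and the induction under
mutation remain. In \cite{DF14} the $q$-commutation relations at all times
are part of the definition of the quantum system.

The proof in this note uses neither the exchange relation nor mutations.
It rests on the fact that the north-east diagonals of the solution satisfy
a common linear recursion of order two. This fact is not new. It is
classical for friezes and $SL_2$-tilings \cite{Cox,BR,MOST}, it is
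equivalent to one of the conservation laws in \cite[Lemma 4.9]{DFK11}, and
non-commutative versions are in \cite[\S2.3]{DF14} and \cite{CHJ}. Our
contribution is to read the quantum network formula directly from it. We
attach two solutions of the recursion to each lattice point, and see that
the network matrices carry the pair at one point to the pair at the next.

Section \ref{defs} sets up the system. Section \ref{comm} proves the few
commutation relations that we need, and Section \ref{main} proves the
formula, Theorem \ref{solq}. These sections are self-contained. Section
\ref{more} obtains two other results of \cite{DFK11} from the same
argument, and Section \ref{disc} compares it with the earlier proofs.

\section{Definitions}\label{defs}

\subsection{The quantum $A_1$ $T$-system}

Variables $T_P=T_{i,j}$ are attached to the points $P=(i,j)\in\Z^2$ with
$i+j$ even. Those with a given $j$ form the \emph{row} $j$. For odd $n$ let
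$\epsilon(n)=(-1)^{(|n|-1)/2}$, and consider the condition
\begin{equation}\tag{$C_j$}
\begin{gathered}
\text{rows $j$ and $j+1$ each consist of commuting non-zero elements,}\\
T_{i,j}\,T_{k,j+1}=q^{\epsilon(i-k)}\,T_{k,j+1}\,T_{i,j}
\quad\text{for all $i,k$ of the appropriate parities.}
\end{gathered}
\end{equation}
Let $q$ be an indeterminate, and let $\cA$ be the skew field of fractions
of the quantum torus over $\mathbb Q(q)$ generated by rows $0$ and $1$
with the relations $(C_0)$. These are the initial commutation relations of
\cite{DFK11}. The other rows are defined by
\begin{equation}\label{qtsys}
q\,T_{i,j+1}T_{i,j-1}=T_{i+1,j}T_{i-1,j}+1\qquad(i+j\text{ odd}).
\end{equation}

\subsection{Boundaries and projections}

A \emph{path} is a sequence of lattice points with up steps $u=(1,1)$ and
down steps $d=(1,-1)$. A \emph{boundary} $\bj$ is a bi-infinite path
$(i,j_i)_{i\in\Z}$, and its \emph{initial data} are the $T_{i,j_i}$.

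\begin{defn}\label{proj}
Let $(i,j)$ be a lattice point with $j\ge j_i$. Let $P_0=(i,j)-mu$ and
$Q_1=(i,j)+nd$ be the points of the boundary with $m,n\geq0$ minimal. The
projection of $(i,j)$ is the part of the boundary from $P_0$ to $Q_1$.
\end{defn}

As in \cite{DFK11}, the projection is defined when these two points exist.
Since $Q_1=P_0+mu+nd$, it has $m$ up steps and $n$ down steps.

\subsection{$U$ and $V$ matrices}

The network matrices of \cite{DFK11} are
\begin{equation}\label{UV}
U(a,b)=\begin{pmatrix}1&0\\ q^{-1}b^{-1}&ab^{-1}\end{pmatrix},\qquad
V(a,b)=\begin{pmatrix}ab^{-1}&b^{-1}\\ 0&1\end{pmatrix}.
\end{equation}
An up step from $P$ carries the matrix $U(T_P,T_{P+u})$, and a down step
carries $V(T_P,T_{P+d})$. For a finite path $p$, we write $M(p)$ for the
product of the matrices of its steps, from left to right. An empty product
is the identity.

\section{Commutation relations}\label{comm}

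We need commutation relations only between neighboring rows. They are a
special case of \cite[Lemma 3.2]{DFK11}, and the cancellation used there
proves them a whole row at a time.

\begin{lemma}\label{rows}
Equation \eqref{qtsys} determines every row, and $(C_j)$ holds for all
$j\in\Z$.
\end{lemma}

\begin{proof}
Assume $(C_{j-1})$. Put $x_i=T_{i,j-1}$ and $y_i=T_{i+1,j}T_{i-1,j}$, so
that
$$T_{i,j+1}=q^{-1}(1+y_i)\,x_i^{-1}.$$
For even $n$ we have $\epsilon(n-1)+\epsilon(n+1)=2\delta_{n,0}$, whence
$x_iy_l=q^{2\delta_{i,l}}y_lx_i$. Taking $l=i$ shows that $y_i\neq-1$, so
$T_{i,j+1}\ne0$. For $l\ne i$, both $x_i$ and $y_i$ commute with $x_l$ and
$y_l$, so row $j+1$ is commutative. Finally, $T_{k,j}$ commutes with $y_i$,
and $T_{k,j}x_i^{-1}=q^{\epsilon(i-k)}x_i^{-1}T_{k,j}$. This gives $(C_j)$.

The same argument, with the rows $j\pm1$ interchanged and all products
reversed, leads from $(C_j)$ to $(C_{j-1})$. Since $(C_0)$ holds, the
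Lemma follows.
\end{proof}

\section{The linear recursion and the general solution}\label{main}

\subsection{The recursion along diagonals}

Fix a lattice point $P_0$. For each $s\in\Z$, regard the $s$-th north-east
diagonal as a sequence $t_s:\Z\to\cA$,
$$t_s(r)=T_{P_0+ru+sd}.$$
By Lemma \ref{rows} and \eqref{qtsys}, the $t_s(r)$ are invertible and
satisfy
\begin{align}
t_s(r+1)\,q\,t_s(r)-t_s(r)\,t_s(r+1)&=0,\label{zero}\\
t_s(r+1)\,q\,t_{s+1}(r)-t_s(r)\,t_{s+1}(r+1)&=1.\label{one}
\end{align}
Nothing else about $T$ is used below. For given $r$ and $s$ we abbreviate
$$a=t_s(r),\quad a_\pm=t_s(r\pm1),\qquad
b=t_{s+1}(r),\quad b_\pm=t_{s+1}(r\pm1).$$

\begin{lemma}\label{linear}
There are elements $K(r)\in\cA$ such that every diagonal $f=t_s$ solves
\begin{equation}\label{rec}
f(r+1)\,q+f(r-1)=f(r)\,K(r)\qquad(r\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
Subtract \eqref{one} at $r-1$ from \eqref{one} at $r$, and do the same with
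\eqref{zero} for the diagonal $t_{s+1}$. The results are
$$(a_+q+a_-)\,b=a\,(b_++qb_-),\qquad (b_+q+b_-)\,b=b\,(b_++qb_-).$$
Hence
\begin{equation}\label{cons}
a^{-1}(a_+q+a_-)=(b_++qb_-)\,b^{-1}=b^{-1}(b_+q+b_-).
\end{equation}
So $K(r):=a^{-1}(a_+q+a_-)$ does not change when $s$ is replaced by $s+1$.
\end{proof}

\subsection{Main Theorem}

\begin{thm}[{\cite[Theorem 4.4]{DFK11}}]\label{solq}
Let $p$ be any path from $P_0$ to $Q_1=P_0+mu+nd$. Then
\begin{equation}\label{formula}
T_{P_0+mu}=M(p)_{1,1}\,T_{Q_1}.
\end{equation}
In particular, if $p$ is the projection of $(i,j)$ onto a boundary, with
right endpoint $(i_1,j_1)$, then $T_{i,j}=M(p)_{1,1}\,T_{i_1,j_1}$.
\end{thm}

\begin{proof}
The solutions of \eqref{rec} form a left $\cA$-module, and there is exactly
one with given values at two consecutive integers. Let $z_r$ be the
solution with
$$z_r(r-1)=-1,\qquad z_r(r)=0,\qquad\text{and hence}\qquad z_r(r+1)=q^{-1}.$$
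We claim that, as sequences,
\begin{equation}\label{key}
z_r=q^{-1}a_+^{-1}\,t_s+aa_+^{-1}\,z_{r+1},\qquad
t_s=ab^{-1}\,t_{s+1}+b^{-1}\,z_r.
\end{equation}
All four sides are solutions of \eqref{rec}, so it is enough to compare
values at $r$ and $r+1$:
$$
\begin{array}{lll}
\text{at }r:&\quad 0=q^{-1}a_+^{-1}a-aa_+^{-1},&\qquad a=a,\\[3pt]
\text{at }r+1:&\quad q^{-1}=q^{-1},&\qquad a_+=ab^{-1}b_++b^{-1}q^{-1}.
\end{array}
$$
The first of these is \eqref{zero}. The last, multiplied on the right by
$qb$, is \eqref{one}, because $b_+qb=bb_+$. This proves \eqref{key}.

Attach to the point $P=P_0+ru+sd$ the column of sequences
$\Psi_P=\binom{t_s}{z_r}$. As $T_P=a$, $T_{P+u}=a_+$ and $T_{P+d}=b$, the
identities \eqref{key} are the non-trivial rows of
$$\Psi_P=U(T_P,T_{P+u})\,\Psi_{P+u},\qquad
\Psi_P=V(T_P,T_{P+d})\,\Psi_{P+d}.$$
Following $p$ from $P_0$ to $Q_1$, we get
\begin{equation}\label{transport}
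\binom{t_0}{z_0}=M(p)\binom{t_n}{z_m}.
\end{equation}
Evaluate the first row at $m$. Since $z_m(m)=0$, it reads
$t_0(m)=M(p)_{1,1}\,t_n(m)$, which is \eqref{formula}.
\end{proof}

Each non-zero entry in \eqref{UV} is a Laurent monomial with coefficient
$1$ or $q^{-1}$. Expanding the product $M(p)$ therefore gives the sum over
network paths of \cite{DFK11}, and with it their positivity statement.

\begin{cor}
If $(i,j)$ has a projection onto the boundary $\bj$, then $T_{i,j}$ is a
Laurent polynomial in the initial data of $\bj$, with coefficients in
$\Z_{\ge0}[q,q^{-1}]$.
\end{cor}

\begin{example}
Take $p=dduu$, and specialize $q$ and the five values on $p$ to $1$. At
$r=0,1,2$ we find
$$t_0=(1,3,5),\quad t_2=(1,1,1),\quad z_0=(0,1,2),\quad z_2=(-2,-1,0).$$
All four obey \eqref{rec} at $r=1$ with $K(1)=2$. Equation
\eqref{transport} reads $t_0=5t_2+2z_2$ and $z_0=2t_2+z_2$, in agreement
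with $M(p)=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$.
\end{example}

\section{Further consequences}\label{more}

\subsection{The solution under the boundary}

The second row of \eqref{transport} gives the companion formula, which is
derived in \cite{DFK11} by a reflection and the bar involution.

\begin{thm}[{\cite[Theorem 4.8]{DFK11}}]
For $p$ as in Theorem \ref{solq}, we have
$T_{P_0+nd}=M(p)_{2,2}\,T_{Q_1}$.
\end{thm}

\begin{proof}
By \eqref{cons}, $K(r)\,t_n(r)=t_n(r+1)+q\,t_n(r-1)$. It follows that, for
any solution $f$ of \eqref{rec}, the Wronskian
$$w(f)=f(r+1)\,q\,t_n(r)-f(r)\,t_n(r+1)$$
takes the same value at $r$ and $r-1$. Thus $w$ is a left linear form,
with $w(t_n)=0$ and $w(z_r)=t_n(r)$. Applying it to
$z_0=M(p)_{2,1}\,t_n+M(p)_{2,2}\,z_m$ gives
$t_n(0)=M(p)_{2,2}\,t_n(m)$.
\end{proof}

\subsection{The non-commutative $Q$-system}

In deducing \eqref{transport} from \eqref{zero} and \eqref{one} we never
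moved $q$ past another element. The deduction therefore holds in any ring
in which $q$ and the $t_s(r)$ are invertible, whether or not $q$ is
central.

Let $C$ and $R_k$ ($k\in\Z$) be invertible elements satisfying the
non-commutative $A_1$ $Q$-system of \cite{DFK09}, in the form
$$R_kR_{k+1}=R_{k+1}CR_k,\qquad R_{k+1}CR_{k-1}=R_k^2+1.$$
These are \eqref{zero} and \eqref{one} for $q=C$ and $t_s(r)=R_{k+r-s}$.
The path $(ud)^n$ then gives
$$R_{k+n}=\Big(\big(U(R_k,R_{k+1})\,V(R_{k+1},R_k)\big)^n\Big)_{1,1}R_k
\qquad(n\geq0),$$
which is the solution in \cite[Theorem 5.4]{DFK11}.

\section{Discussion: comparison with the flat connection}\label{disc}

The proofs in \cite{DFK11,DF13,DF14} treat $U$ and $V$ as a flat
connection. They multiply out both sides of the exchange relation, apply
it through a sequence of intermediate boundaries, and evaluate the product
on a special one. Here no product of two matrices is computed, and the only
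path that occurs is $p$ itself. Those steps are replaced by the subtraction
in Lemma \ref{linear} and the comparison of values in \eqref{key}, where
the up step reduces to the commutation relation and the down step to the
$T$-system. Di Francesco's argument is itself brief once the commutation
and exchange relations are granted, so the gain over it lies mainly in
having fewer and more elementary ingredients.

The columns $\Psi_P$ solve an auxiliary linear problem, a standard device
for Hirota equations \cite{KLWZ}. Because they can be written down at the
outset, flatness becomes a consequence. Indeed, $t_n$ and $z_m$ are left
linearly independent, as their values at $m$ and $m+1$ show, so
\eqref{transport} determines $M(p)$ from the endpoints of $p$. For the two
paths $du$ and $ud$ this is the exchange relation.

\end{document}
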